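\documentclass{amsart}
\usepackage{amssymb,amscd}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\tw}{\tilde\omega}
\newcommand{\sq}{$\square$}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}

\title[Module categories over the Drinfeld double]{Module categories over the
Drinfeld double without Morita theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} We give an elementary proof of Ostrik's classification of
module categories over the twisted double of a finite group.
\end{abstract}
\maketitle

\section{Introduction}
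A module category is to a monoidal category what a module is to a ring, and a
basic problem is to list the indecomposable ones. Such lists describe boundary
conditions in conformal field theory, and their members of rank one are the
fiber functors of Hopf algebra theory, see \cite{O1}.

Fix a finite group $G$ and a 3-cocycle $\omega$ on $G$ with values in $\BC^*$.
Let $\cC=\Ve^G_\omega$ be the category of $G$-graded vector spaces with
associator $\omega$, and let $\cD=\cD(G,\omega)$ be its Drinfeld center.
V.~Ostrik proved that the indecomposable module categories over $\cD$
correspond to conjugacy classes of pairs $(H,\psi)$, where $H\subset G\times G$
is a subgroup and $\psi$ trivializes $p_1^*\omega/p_2^*\omega$ on $H$, see
\cite[Theorem 3.2]{O2}. The conjugation involves $\omega$; it was made explicit
by S.~Natale \cite{Na}. The aim of this note is a simpler proof of this
theorem, for all $G$ and $\omega$, including the explicit conjugation.

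The pairs $(H,\psi)$ are easily seen to classify bimodule categories over
$\cC$. The real task is to pass from these to module categories over $\cD$. In
\cite{O2} this is done, following M.~M\"uger \cite{M}, by the Morita theory of
fusion categories. That deduction is brief, but it rests on the description of
module functors by bimodules, the semisimplicity of categories of module
functors \cite{ENO1}, the double dual theorem, the resulting bijection between
module categories over dual categories, and the identification of $\cD$ with a
dual of $\cC\boxtimes\cC^{op}$. See \cite[Section 3]{EO} or
\cite[Chapter 7]{EGNO} for this theory. It remains the standard route, see e.g.
\cite{Ni}. One can also regard $\cD$ as an equivariantization and use its
Morita equivalence with a crossed product \cite{T,ENO2,MN}, or reach the same
labels through Lagrangian algebras \cite{DS}.

We use none of these results. The idea is that one algebra describes both
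sides. A module category over $\cD$ consists of the modules in $\cD$ over an
algebra $R\in\cD$. The modules over the same $R$ in $\cC$ form a bimodule
category, whose center is the given module category by definition. Conversely,
a bimodule category is recovered from its center, because the internal
endomorphism algebra of a central object is the same in both. This last fact is
just Frobenius reciprocity for $G$. Beyond basic facts on monoidal categories
(coherence, and the existence of duals in $\cD$), the only result we quote is
Shapiro's lemma.

Several ingredients are known. Centers of bimodule categories are studied in
\cite{GNN,Gr}, and algebras in the Drinfeld center are used to construct
bimodule categories in \cite[Section 5]{ENO3}. The closest relatives of our
Proposition 3.2 are the liftings of adjunctions to centers in
\cite[Section 3]{Sh} and \cite{FS}. What we add is the argument of Section 3,
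which puts these ideas in place of Morita theory.

Section 2 contains standard material, with proofs, so that the full length of
the argument is visible. The theorem is proved in Section 3 and illustrated for
the group of order two in Section 4.

\section{Preliminaries}
All categories are abelian and $\BC$-linear, with finite dimensional
$\Hom$-spaces and objects of finite length. All functors are linear. The word
{\em semisimple} includes the condition of finite rank. Module and bimodule
categories are semisimple unless we say otherwise, and indecomposable ones are
nonzero. Cochains are normalized.

We omit associativity and unit constraints, write $XY$ for $X\otimes Y$, and
denote an identity morphism by the name of its object. Thus $fY\circ Xg$ means
$(f\otimes\id_Y)\circ(\id_X\otimes g)$.

\subsection{Module categories} Let $\cA$ be a semisimple rigid monoidal
category, $\cM$ a left module category over $\cA$, and $m\in\cM$. By
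semisimplicity the functor $X\mapsto\Hom(Xm,n)$ is representable for each
$n\in\cM$. So there are an object $[m,n]\in\cA$, the {\em internal Hom}, and a
morphism $e_n:[m,n]m\to n$ such that
\begin{equation}\label{ihom}
\Hom(X,[m,n])\to\Hom(Xm,n),\qquad f\mapsto e_n\circ fm,
\end{equation}
is bijective for all $X\in\cA$. The pair $(X[m,n],Xe_n)$ has the same property
for $Xn$, since
$$\Hom(Y,X[m,n])=\Hom(X^*Y,[m,n])=\Hom(X^*Ym,n)=\Hom(Ym,Xn).$$
Hence $[m,Xn]=X[m,n]$.

Put $R=[m,m]$ and $e=e_m$. Under \eqref{ihom}, the morphisms $\id_m$ and
$e_n\circ[m,n]e$ define morphisms $\be\to R$ and $[m,n]R\to[m,n]$. These make
$R$ an algebra and $[m,n]$ a right $R$-module: both sides of the associative
law correspond to $e_n\circ[m,n]e\circ[m,n]Re$, and both sides of a unit law to
$e_n$. In particular $[m,Xm]$ is the free module $XR$.

The right $R$-modules in $\cA$ form a category $\Mod_\cA(R)$, on which $\cA$
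acts from the left. For a module $P$ with action $\alpha:PR\to P$, let
$P\otimes_Rm$ be the cokernel of
$$\partial_P=\alpha m-Pe:\ PRm\to Pm.$$
Call $m$ a {\em generator} if every object of $\cM$ is a direct summand of some
$Xm$. The next statement is due to Ostrik \cite{O1}.

\medskip
{\bf Proposition 2.1.} (i) If $\cM$ is indecomposable, then every $m\ne0$ is a
generator.

(ii) If $m$ is a generator, then $P\mapsto P\otimes_Rm$ is an equivalence of
module categories $\Mod_\cA(R)\to\cM$.

{\bf Proof.} (i) The simple summands of the objects $Xm$ span a nonzero module
subcategory. The other simple objects are those with $[m,n]=0$. They also span
a module subcategory, as $[m,Xn]=X[m,n]$. So there are none.

(ii) Consider $U=[m,-]:\cM\to\Mod_\cA(R)$. The map
$$U:\Hom(Xm,n)\to\Hom_R(XR,[m,n])=\Hom(X,[m,n])$$
is inverse to \eqref{ihom}. Passing to summands, we see that $U$ is fully
faithful. Any module $P$ is the cokernel of a morphism of free modules
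$PRR\to PR$. This morphism has the form $U(f)$, and $U$ is exact because $\cM$
is semisimple, so $P\cong U(\operatorname{coker}f)$. Thus $U$ is an
equivalence. Under \eqref{ihom} the $R$-linear morphisms $P\to[m,n]$ correspond
to the morphisms $Pm\to n$ annihilating $\partial_P$. So $-\otimes_Rm$ is left
adjoint to $U$, hence an equivalence. It is a module functor since
$\partial_{XP}=X\partial_P$. \sq

\subsection{Bimodule categories} The category $\cC$ has simple objects
$\delta_g$, $g\in G$, and isomorphisms $t_{a,b}:\delta_a\delta_b\to\delta_{ab}$
satisfying
$t_{a,bc}\circ\delta_at_{b,c}=\omega(a,b,c)\,t_{ab,c}\circ t_{a,b}\delta_c$.
Put $\Gamma=G\times G$ and $\tw=p_1^*\omega/p_2^*\omega$, where $p_1,p_2$ are
the projections to $G$.

A bimodule category $\cN$ over $\cC$ is a module category over
$\cC\boxtimes\cC^{op}$, the second factor having the reversed tensor product.
To give such a structure is to give the action of the simple objects,
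$$T_{(a,b)}n=\delta_a\,n\,\delta_b^*,$$
together with isomorphisms $\tau_{x,y}:T_xT_y\to T_{xy}$ for $x,y\in\Gamma$,
trivial when $x$ or $y$ is $1$, such that
\begin{equation}\label{tau}
\tau_{x,yw}\circ T_x\tau_{y,w}=\tw(x,y,w)\,\tau_{xy,w}\circ\tau_{x,y}T_w.
\end{equation}
Here $\tau_{(a,b),(a',b')}=t_{a,a'}\,n\,(t_{b,b'}^*)^{-1}$. The cocycle is $\tw$
because $t\mapsto(t^*)^{-1}$ preserves composition and inverts scalars.

By a {\em pair} $(H,\psi)$ we mean a subgroup $H\subset\Gamma$ and a 2-cochain
$\psi$ on $H$, taken modulo coboundaries, with $d\psi=\tw|_H$. Such $\psi$ exist
exactly when the class of $\tw|_H$ is trivial, and then they form a torsor over
$H^2(H,\BC^*)$. The {\em conjugate} of $(H,\psi)$ by $x\in\Gamma$ is
$(xHx^{-1},\psi')$, where
\begin{equation}\label{conj}
\psi'(h',k')=\psi(h,k)\,\frac{\tw(h',x,k)}{\tw(x,h,k)\,\tw(h',k',x)},\qquad
h'=xhx^{-1},\quad k'=xkx^{-1}.
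\end{equation}
The following result is known \cite{O2,Na}, and so is the use of Shapiro's
lemma for it, see e.g. \cite[Section 8]{GP} and \cite[Section 2]{Ni}.

\medskip
{\bf Proposition 2.2.} Equivalence classes of indecomposable bimodule
categories over $\cC$ correspond bijectively to conjugacy classes of pairs.

{\bf Proof.} Let $n_s$, $s\in S$, represent the simple objects of $\cN$. The
group $\Gamma$ acts on $S$, transitively if and only if $\cN$ is
indecomposable. Choose isomorphisms $v_{x,s}:T_xn_s\to n_{xs}$ with
$v_{1,s}=\id$, and define scalars $\mu$ by
$$v_{xy,s}\circ\tau_{x,y}=\mu(x,y;s)\,v_{x,ys}\circ T_xv_{y,s}.$$
Then \eqref{tau} becomes
\begin{equation}\label{mu}
\frac{\mu(y,w;s)\,\mu(x,yw;s)}{\mu(xy,w;s)\,\mu(x,y;ws)}=\tw(x,y,w),
\end{equation}
that is, $d\mu=\tw$ with coefficients in the right $\Gamma$-module
$\Map(S,\BC^*)$. Conversely, every solution makes the category of $S$-graded
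vector spaces a bimodule category. An equivalence of two such categories
amounts to an isomorphism of $\Gamma$-sets and a rescaling of the $v_{x,s}$.
Rescaling multiplies $\mu$ by an arbitrary coboundary.

Let $S$ be transitive and let $H$ be the stabilizer of $s\in S$. Shapiro's
lemma \cite[I.2.5]{Se} says that restriction to $H$ followed by evaluation at
$s$ gives isomorphisms $H^i(\Gamma,\Map(S,\BC^*))\cong H^i(H,\BC^*)$. By the
case $i=3$, equation \eqref{mu} is solvable if and only if $d\psi=\tw|_H$ is. By
the case $i=2$, the rule $\psi(h,k)=\mu(h,k;s)$ is a bijection between their
solutions modulo coboundaries. So pairs classify indecomposable bimodule
categories with a marked point $s\in S$.

It remains to move the marked point to $xs$. For $h\in H$ put
$\chi(h)=\mu(h',x;s)/\mu(x,h;s)$. Three applications of \eqref{mu} give, for
$h,k\in H$,
$$\frac{\tw(x,h,k)\,\tw(h',k',x)}{\tw(h',x,k)}=
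\frac{\mu(h,k;s)}{\mu(h',k';xs)}\cdot\frac{\chi(h)\chi(k)}{\chi(hk)}.$$
So the pair at $xs$ is the conjugate \eqref{conj} of the pair at $s$. This also
shows that \eqref{conj} defines an action of $\Gamma$ on pairs. \sq

\medskip
We write $\cN(H,\psi)$ for the bimodule category attached to $(H,\psi)$.

\subsection{The Drinfeld center} In this subsection the bimodule category
$\cN$ need not be semisimple. A {\em central object} is an object $z\in\cN$
with isomorphisms $\sigma_W=\sigma^z_W:Wz\to zW$, natural in $W\in\cC$, such
that
\begin{equation}\label{mult}
\sigma_{VW}=\sigma_VW\circ V\sigma_W.
\end{equation}
A morphism $f:z\to z'$ is {\em central} if
$\sigma^{z'}_W\circ Wf=fW\circ\sigma^z_W$ for all $W$. We get a category
$\cZ(\cN)$, in which kernels and cokernels are computed in $\cN$. By definition
$\cD=\cZ(\cC)$. The formula
\begin{equation}\label{prod}
\sigma^{Xz}_W=X\sigma^z_W\circ\sigma^X_Wz,\qquad X\in\cD,\quad z\in\cZ(\cN),
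\end{equation}
defines both the tensor product of $\cD$ and an action of $\cD$ on $\cZ(\cN)$.
The category $\cD$ is rigid, see \cite[Section 7.13]{EGNO}.

The cocycle $\tw$ is identically $1$ on the diagonal of $\Gamma$, so by
\eqref{tau} the functors $T_g:=T_{(g,g)}$ form an action of $G$ on $\cN$. A
natural family $\sigma$ is the same as a family of isomorphisms
$$u_g:\ T_gz=\delta_gz\delta_g^*
\xrightarrow{\ \sigma_{\delta_g}\delta_g^*\ }z\delta_g\delta_g^*\cong z,
\qquad g\in G,$$
and \eqref{mult} reads $u_{gh}\circ\tau_{g,h}=u_g\circ T_gu_h$. Hence for
central $z,z'$ the group $G$ acts on $\Hom_\cN(z,z')$ by
$f\mapsto u'_g\circ T_gf\circ u_g^{-1}$. This action respects composition, and
its invariants are the central morphisms.

Say that a central object $z$ is {\em induced} from $n\in\cN$ if
$z=\bigoplus_{h\in G}z_h$ in $\cN$, where $z_1=n$ and $\sigma_{\delta_g}$ maps
$\delta_gz_h$ onto $z_{gh}\delta_g$. Equivalently, $u_g$ maps $T_gz_h$ onto
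$z_{gh}$. An example is
$$I(n)=\bigoplus_{h\in G}T_hn,\qquad u_g=\bigoplus_{h\in G}\tau_{g,h}.$$
The functor $I:\cN\to\cZ(\cN)$ is exact. The next two statements are Frobenius
reciprocity and Maschke's theorem in this setting.

\medskip
{\bf Proposition 2.3.} If $z$ is induced from $n$ and $z'$ is central, then the
inclusion $n\to z$ and the projection $z\to n$ give bijections
$$\Hom_{\cZ(\cN)}(z,z')\cong\Hom_\cN(n,z'),\qquad
\Hom_{\cZ(\cN)}(z',z)\cong\Hom_\cN(z',n).$$

{\bf Proof.} The group $G$ permutes the summands of
$\Hom_\cN(z,z')=\bigoplus_h\Hom_\cN(z_h,z')$ simply transitively. So the
invariants project isomorphically onto the summand $h=1$. The same applies to
$\Hom_\cN(z',z)$. \sq

\medskip
{\bf Corollary 2.1.} The category $\cN$ is semisimple if and only if
$\cZ(\cN)$ is. In particular $\cD$ is semisimple.

{\bf Proof.} Let $\cN$ be semisimple. An epimorphism in $\cZ(\cN)$ has a
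section in $\cN$, and averaging over $G$ gives a central section. The rank is
finite since each simple central object is a quotient of some $I(n)$ with $n$
simple.

Let $\cZ(\cN)$ be semisimple. For central $z$ the functor
$\Hom_\cN(z,-)\cong\Hom_{\cZ(\cN)}(z,I(-))$ is exact, so $z$ is projective in
$\cN$. Every $n\in\cN$ is a summand of $I(n)$, hence projective. If $n$ is
simple, it occurs in one of the finitely many simple central objects, so the
rank is finite. \sq

\section{Main results}
\subsection{General setting} Let $R$ be an algebra in $\cD$. It is also an
algebra in $\cC$. For $P\in\Mod_\cC(R)$ with action $\alpha$ and for $W\in\cC$,
let $R$ act on $PW$ by
\begin{equation}\label{right}
PWR\xrightarrow{\ P\sigma^R_W\ }PRW\xrightarrow{\ \alpha W\ }PW.
\end{equation}
This is a module structure because the multiplication and the unit of $R$ are
central morphisms. We have equalities of modules $(VP)W=V(PW)$ and, by
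\eqref{mult}, $(PV)W=P(VW)$. So $\Mod_\cC(R)$ is a bimodule category over
$\cC$, possibly not semisimple.

\medskip
{\bf Proposition 3.1.} We have $\cZ(\Mod_\cC(R))=\Mod_\cD(R)$, compatibly with
the actions of $\cD$.

{\bf Proof.} An object of either category is an object $P\in\cC$ with an
$R$-module structure $\alpha$ and a central structure $\sigma$ such that
$$\sigma_W\circ W\alpha=\alpha W\circ P\sigma^R_W\circ\sigma_WR
\qquad\mbox{for all }W\in\cC.$$
Indeed, by \eqref{right} this equation says that $\sigma_W$ is $R$-linear, and
by \eqref{prod} it says that $\alpha$ is central. In both categories the
morphisms are the central $R$-linear ones, and $X\in\cD$ sends
$(P,\alpha,\sigma)$ to $(XP,X\alpha,\sigma^{XP})$. \sq

\medskip
Now let $\cN$ be a semisimple bimodule category. By Corollary 2.1, $\cZ(\cN)$
is a semisimple module category over $\cD$, so it has internal Homs.

\medskip
{\bf Proposition 3.2.} Let $m,n\in\cZ(\cN)$. Their internal Hom $([m,n],e_n)$
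over $\cD$ is also their internal Hom in the left module category $\cN$ over
$\cC$.

{\bf Proof.} Let $X\in\cC$. The object $I(X)\in\cD$ is induced from $X$, so by
\eqref{prod} the object $I(X)m$ is induced from $Xm$. Consider the commutative
square
$$\begin{CD}
\Hom_\cD(I(X),[m,n]) @>>> \Hom_{\cZ(\cN)}(I(X)m,n)\\
@VVV @VVV\\
\Hom_\cC(X,[m,n]) @>>> \Hom_\cN(Xm,n)
\end{CD}$$
whose rows are $f\mapsto e_n\circ fm$ and whose columns are restrictions. The
top row is bijective by definition, and the columns are bijective by
Proposition 2.3. So the bottom row is bijective. \sq

\medskip
{\bf Proposition 3.3.} Let $\cN$ be indecomposable. Then $\cZ(\cN)$ is
indecomposable over $\cD$. Moreover, for any nonzero $m\in\cZ(\cN)$ and
$R=[m,m]\in\cD$, the bimodule categories $\cN$ and $\Mod_\cC(R)$ are
equivalent.

{\bf Proof.} The category $\cZ(\cN)$ is nonzero since it contains the objects
$I(n)$. Let $m\ne0$ be central. By transitivity every simple object of $\cN$ is
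a summand of some $\delta_am\delta_b^*\cong\delta_a\delta_b^*m$. So $m$
generates $\cN$ under the left action alone. By Proposition 3.2 it follows that
$[m,n]\ne0$ for all nonzero $m,n\in\cZ(\cN)$. Hence $\cZ(\cN)$ is
indecomposable.

By Proposition 3.2 again, $(R,e)$ is the internal Hom from $m$ to $m$ over
$\cC$. The algebra structure is the same, being determined by $e$. So by
Proposition 2.1 the functor $P\mapsto P\otimes_Rm$ is an equivalence
$\Mod_\cC(R)\to\cN$. We check that it is a bimodule functor. By \eqref{mult},
the isomorphisms
$$VP\sigma^m_W:\ (VPW)m\to V(Pm)W$$
make $P\mapsto Pm$ a bimodule functor. This structure descends to the cokernels
$P\otimes_Rm$, because $\partial_{VP}=V\partial_P$ and the square
$$\begin{CD}
PWRm @>{\partial_{PW}}>> PWm\\
@V{P\sigma^{Rm}_W}VV @VV{P\sigma^m_W}V\\
PRmW @>{\partial_PW}>> PmW
\end{CD}$$
commutes and has invertible columns. For the first term of $\partial$ the
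commutativity follows from \eqref{prod} and \eqref{right}. For the second term
it says that $e:Rm\to m$ is central. \sq

\subsection{Main Theorem} We can now prove the theorem of \cite{O2}.

\medskip
{\bf Theorem 3.1.} The assignment
$(H,\psi)\mapsto\cM(H,\psi):=\cZ(\cN(H,\psi))$ is a bijection from conjugacy
classes of pairs to equivalence classes of indecomposable module categories
over $\cD(G,\omega)$. Here $H$ runs over the subgroups of $G\times G$ on which
the class of $\tw$ is trivial, $\psi$ runs over the $H^2(H,\BC^*)$-torsor of
trivializations of $\tw|_H$, and conjugation is given by \eqref{conj}.

{\bf Proof.} By Proposition 3.3, $\cZ$ sends indecomposable bimodule categories
over $\cC$ to indecomposable module categories over $\cD$. By Proposition 2.2
it suffices to show that this map is bijective on equivalence classes.

Let $\cM$ be an indecomposable module category over $\cD$. By Propositions 2.1
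and 3.1 there is an algebra $R\in\cD$ with
$$\cM\simeq\Mod_\cD(R)=\cZ(\cN),\qquad\mbox{where }\cN=\Mod_\cC(R).$$
The category $\cN$ is semisimple by Corollary 2.1. It is indecomposable, since
$\cZ$ preserves direct sums and a nonzero bimodule category has nonzero center.
This proves surjectivity.

Let $\cN,\cN'$ be indecomposable and let $\Phi:\cZ(\cN)\to\cZ(\cN')$ be a module
equivalence. Choose a nonzero $m\in\cZ(\cN)$. Then $R=[m,m]$ and
$R'=[\Phi m,\Phi m]$ are isomorphic algebras in $\cD$, and Proposition 3.3 gives
$$\cN\simeq\Mod_\cC(R)\simeq\Mod_\cC(R')\simeq\cN'.$$
This proves injectivity. \sq

\medskip
{\bf Remark.} (i) Choosing a base point in each torsor, as in
\cite[Example 2.1]{O2}, gives the original formulation with
$\psi\in H^2(H,\BC^*)$.

(ii) A central object of $\cN$ is the same as a bimodule functor $\cC\to\cN$.
So $\cN\mapsto\cZ(\cN)$ is the correspondence that Morita theory provides in
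\cite{O2}.

\section{The simplest example}
Let $G=\BZ/2\BZ$ and let $\Delta(G)\subset\Gamma$ be the diagonal. The simple
objects of $\cN(H,\psi)$ are indexed by $\Gamma/H$. A free orbit of $\Delta(G)$
on this set supports one simple central object. A fixed point supports two,
which differ by the sign of $u_g$ for $g\ne1$. For $\omega=1$ we get six module
categories:
$$\begin{array}{|c|c|c|c|c|c|}\hline
H&1&G\times1&1\times G&\Delta(G)&G\times G\\ \hline
\mbox{number of }\psi&1&1&1&1&2\\ \hline
\mbox{rank of }\cM(H,\psi)&2&1&1&4&2\\ \hline
\end{array}$$
If the class of $\omega$ is nontrivial, then so is the class of $\tw$ on each
factor. Only $H=1$ and $H=\Delta(G)$ remain, and they give module categories of
ranks $2$ and $4$.

\end{document}
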